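\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\ct}{\mathbin{\lrcorner}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Kur}{\operatorname{Kur}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\LL}{\mathbf L}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}

\begin{document}

\title[Joint deformations with a fixed volume form]
{A short proof of unobstructedness for Calabi--Yau manifolds
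with holomorphic vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact complex manifold and $E$ a holomorphic vector
bundle on $X$ with $H^2(X,\End^0E)=0$. R.~Zhang proved that the pair
$(X,E)$ has a smooth Kuranishi space when $X$ is a Fujiki manifold
with torsion canonical bundle, and also when $X$ has trivial canonical
bundle and satisfies three weak $\p\bp$-conditions. We give one short
proof of both theorems. We keep the holomorphic volume form fixed,
deform $X$ by the classical Tian--Todorov series, and show by a single
identity that $E$ extends along this series to all orders once it does
so to first order. One of the three conditions can be weakened, and as
a result the conclusion holds on every compact complex surface with
torsion canonical bundle, K\"ahler or not.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}

\section{Introduction}

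\subsection{Background and motivation}
By the theorem of Bogomolov, Tian and Todorov \cite{Bog78,Tia87,Tod89},
the Kuranishi space of a compact K\"ahler manifold with trivial
canonical bundle is smooth. Popovici \cite[Observation~3.5]{Pop19}
isolated the two consequences of the $\p\bp$-lemma on which the
Tian--Todorov argument depends, and Wan--Xia \cite{WX25} found still
weaker sufficient conditions.

The question becomes harder when a holomorphic vector bundle $E$ is
deformed together with the manifold $X$, since $E$ need not extend over
a given deformation of $X$. The earlier results are as follows.

\begin{enumerate}[(1)]
\item Li--Pan \cite{LP19} treated line bundles on smooth proper
varieties with torsion canonical bundle, by means of the
Beauville--Bogomolov decomposition.

\item Iacono--Manetti \cite{IM21} treated line bundles on projective
manifolds with trivial canonical bundle, by passing to a log
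Calabi--Yau pair on a $\mathbb P^1$-bundle. They also sketched a proof
by $T^1$-lifting \cite[Remark~2.6]{IM21}. Their earlier paper
\cite{IM19} reduces $(X,E)$ to $(X,\det E)$ when $H^2(X,\End^0E)=0$,
where $\End^0E$ is the bundle of trace-free endomorphisms.

\item Zhang \cite{Zha26} proved Theorems~\ref{A} and~\ref{B} below.
Two of his three proofs of Theorem~\ref{A} extend the arguments in
(2). One rests on a $\bp$-equation for twisted logarithmic forms, and
the other on the $T^1$-lifting theorem and Hodge theory over Artin
rings. The remaining proof is the only one that gives all of
Theorem~\ref{B}. It is a power series construction in which, following
Liu--Rao--Wan \cite{LRW19}, the volume form is an additional unknown.
\end{enumerate}

Our purpose is to show that the original Tian--Todorov series, built
from a fixed volume form and without reference to $E$, is enough for
both theorems.

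\subsection{Main results}
We adopt the conventions of \cite{Zha26}. A \textit{Calabi--Yau
manifold} is a connected compact complex manifold $X$, possibly
non-K\"ahler, such that $K_X$ is torsion. It is \textit{$K$-trivial}
if $K_X\simeq\mathcal O_X$. A compact complex manifold is
\textit{Fujiki} if it is bimeromorphic to a compact K\"ahler manifold
or, equivalently, if it admits a modification from one. We write
$\Kur(X,E)$ for the Kuranishi space of the pair.

\begin{bigthm}[{\cite[Theorem~A]{Zha26}}]\label{A}
If $X$ is a Calabi--Yau Fujiki manifold, then $\Kur(X,E)$ is smooth
for every holomorphic vector bundle $E$ with $H^2(X,\End^0E)=0$.
\end{bigthm}

\noindent\textbf{Notation} (Rao--Zhao \cite{RZ18})\textbf{.}
Condition $\mathbb S^{p,q}$ says that every $\bp$-closed, $\p$-exact
$(p,q)$-form is $\bp$-exact. Condition $\mathbb B^{p,q}$ says that
every such form can be written as $\bp\p u$. The $\p\bp$-lemma implies
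both, in all bidegrees.

\begin{bigthm}[{\cite[Theorem~B]{Zha26}}]\label{B}
If $X$ is a $K$-trivial Calabi--Yau $n$-fold satisfying
$\mathbb S^{n,1}$, $\mathbb S^{n,2}$ and $\mathbb B^{n-1,2}$, then
$\Kur(X,E)$ is smooth for every holomorphic vector bundle $E$ with
$H^2(X,\End^0E)=0$.
\end{bigthm}

We obtain these as special cases of one statement. Its hypotheses
concern the \textit{canonical cover} $Y\to X$, the cyclic \'etale
cover that trivializes $K_X$; see \S\ref{cover}. For $K$-trivial $X$
we have $Y=X$.

\begin{bigthm}\label{C}
Let $X$ be a Calabi--Yau $n$-fold with canonical cover $Y$. Assume that
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{h1} every class in $H^{n-1,1}_{\bp}(Y)$ has a $\p$-closed
representative;
\item\label{h2} $Y$ satisfies $\mathbb B^{n-1,2}$;
\item\label{h3} $Y$ satisfies $\mathbb S^{n,2}$.
\end{enumerate}
Then $\Kur(X,E)$ is smooth for every holomorphic vector bundle $E$ on
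$X$ with $H^2(X,\End^0E)=0$.
\end{bigthm}

Conditions \ref{h1} and \ref{h2} are Popovici's conditions for the
manifold alone. We shall see that $\mathbb S^{n,1}$ implies \ref{h1}.
The converse is false: \ref{h1} holds on all compact complex surfaces,
while $\mathbb S^{2,1}$ holds only on the K\"ahler ones
\cite[\S3.4]{Zha26}. Thus the K\"ahler hypothesis can be dropped from
\cite[Corollary~D]{Zha26}, and Kodaira surfaces are covered as well.

\begin{bigcor}\label{D}
Let $X$ be any Calabi--Yau surface. Then $\Kur(X,E)$ is smooth whenever
$H^2(X,\End^0E)=0$. In particular, it is smooth if $X$ is $K$-trivial
and $E$ is simple.
\end{bigcor}

The paper \cite{Zha26} also studies pairs with $H^2(X,\End^0E)\ne0$,
which we do not consider.

\subsection{Proof strategy}
Fix a holomorphic volume form $\Omega$ on $Y$. The Tian--Todorov series
$\varphi=\sum\varphi_kt^k$ has two properties: every
$\varphi_k\ct\Omega$ is $\p$-closed, and $\varphi_k\ct\Omega=\p u_k$
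for $k\ge2$. Suppose that $E$ has been extended along $\varphi$ to
order $k-1\geq1$ by a series $\sum A_jt^j$ of $\End E$-valued forms,
and let $B$ be the next obstruction. If $R$ is the curvature of $E$,
these two properties give
\[
\tr B\wedge\Omega
=-\p\Bigl(\tr R\wedge u_k+\sum_{i+j=k}\tr A_j\wedge(\varphi_i\ct\Omega)\Bigr).
\]
So the trace of the obstruction class vanishes by \ref{h3}, and its
trace-free part vanishes by the assumption on $E$.

The closest earlier argument is \cite[\S3.1]{Zha26}. From it we take
the idea of wedging the trace of the bundle equation with a volume form
and of handling the curvature term through $\p$-exactness. That
argument varies the volume form as a series $\Omega(t)$. It therefore
solves an auxiliary system of three equations, checks by separate
computations that their right-hand sides are closed at each order, and
must recover the Maurer--Cartan equations from this system. Our
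observation is that $\Omega(t)$ can be taken constant, even under the
hypotheses of Theorem~\ref{B}, after changing the first-order term by a
coboundary. The auxiliary system and those computations then disappear,
and the Bianchi identity supplies all the closedness we need. For
torsion $K_X$ we work in an eigenspace of ordinary forms on $Y$, so no
bundle-valued $\p\bp$-lemma or Tian--Todorov identity is required.

Apart from the Hodge decomposition for elliptic complexes, the proof of
Theorem~\ref{C} uses only the standard description of $\Kur(X,E)$
recalled in \S\ref{joint}. Theorem~\ref{A} also uses the $\p\bp$-lemma
on Fujiki manifolds \cite{DGMS75}. The Bogomolov--Tian--Todorov theorem
is not assumed.

\tableofcontents

\section{Joint deformations of $(X,E)$}\label{joint}

This section contains standard material, valid for any holomorphic
vector bundle $E$ on a compact complex manifold $X$. References are
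\cite[\S1]{Hua95} and \cite[\S\S3--6]{CS16}.

\subsection{The Maurer--Cartan system}
In local holomorphic coordinates, put $\p_j=\p/\p z^j$ and let
$\iota_j$ be interior multiplication by $\p_j$. For
$\varphi=\sum\varphi^j\otimes\p_j\in A^{0,q}(X,T_X)$, set
$\varphi\ct\alpha=\sum\varphi^j\wedge\iota_j\alpha$. When $q=1$, the
operator $\varphi\ct$ is a derivation of even degree, and
$[\varphi,\varphi]=2\sum\varphi^j\wedge\p_j\varphi^k\otimes\p_k$.

Choose a Hermitian metric on $E$. Let $R$ be its Chern curvature, and
let $D^{1,0}$ be the $(1,0)$-part of the Chern connection on $E$ or on
$\End E$. Deformations of $(X,E)$ are governed by the Dolbeault
differential graded Lie algebra (DGLA) of the Atiyah extension $A(E)$,
\[
\LL^q=A^{0,q}(X,A(E))=A^{0,q}(X,\End E)\oplus A^{0,q}(X,T_X).
\]
The pair $(A,\varphi)$ stands for the operator $\varphi\ct D^{1,0}-A$
on $A^{0,\bullet}(X,E)$. The bracket is the graded commutator, and the
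differential is the graded commutator with $\bp_E$:
\begin{equation}\label{diff}
\bp(A,\varphi)=\bigl(\bp A+(-1)^q\varphi\ct R,\ \bp\varphi\bigr).
\end{equation}
For $\epsilon=(A,\varphi)$ of degree one, put
$M(\epsilon)=\bp\epsilon-\frac12[\epsilon,\epsilon]$. In components,
\begin{equation}\label{MC}
M(A,\varphi)=\Bigl(\bp A-\varphi\ct(R+D^{1,0}A)+\tfrac12[A,A],\ \
\bp\varphi-\tfrac12[\varphi,\varphi]\Bigr).
\end{equation}
A \textit{formal solution} is a series
$\epsilon=\sum_{k\ge1}\epsilon_kt^k$ with $\epsilon_k\in\LL^1$ and
$M(\epsilon)=0$.

In any DGLA, the Leibniz rule and the Jacobi identity give the Bianchi
identity $\bp M(\epsilon)=[\epsilon,M(\epsilon)]$. Hence, for a series
$\epsilon$ without constant term,
\begin{equation}\label{bianchi}
M(\epsilon)\equiv0\bmod t^k
\quad\Longrightarrow\quad
\text{the $t^k$-coefficient of $M(\epsilon)$ is $\bp$-closed.}
\end{equation}

\subsection{The Kuranishi space}
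Choose Hermitian metrics on $X$ and $A(E)$. Let $\HH$ and $\GG$ be the
harmonic projection and the Green operator of $(\LL,\bp)$. For small
$\eta$ in the harmonic space $\HH^1\simeq H^1(X,A(E))$, the equation
\begin{equation}\label{kur}
\epsilon=\eta+\tfrac12\bp^*\GG[\epsilon,\epsilon]
\end{equation}
recursively determines a convergent power series
$\epsilon^{\mathrm{can}}(\eta)$. The space $\Kur(X,E)$ is the analytic
germ at $0\in\HH^1$ defined by the vanishing of
$\Ob(\eta)=\HH[\epsilon^{\mathrm{can}}(\eta),\epsilon^{\mathrm{can}}(\eta)]$.
The following criterion is well known (compare \cite{GM90}); we include
its proof.

\begin{lemma}\label{arcs}
If every class in $H^1(X,A(E))$ is represented by the coefficient
$\epsilon_1$ of a formal solution, then $\Ob=0$, and so $\Kur(X,E)$ is
smooth.
\end{lemma}

\begin{proof}
Given $\eta\in\HH^1$, take a formal solution with $\HH\epsilon_1=\eta$.
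For $\xi\in\LL^0$, conjugating $\bp_E-\epsilon$ by $\exp(t^k\xi)$ gives
a formal solution congruent to $\epsilon+t^k\bp\xi$ modulo $t^{k+1}$.
Doing this for $k=1,2,\dots$ with $\xi=-\bp^*\GG\epsilon_k$, we may
assume that $\bp^*\epsilon=0$. Then
\[
\epsilon=\HH\epsilon+\bp^*\GG\bp\epsilon
=\HH\epsilon+\tfrac12\bp^*\GG[\epsilon,\epsilon].
\]
By \eqref{kur}, $\epsilon=\epsilon^{\mathrm{can}}(\HH\epsilon)$ as
series in $t$, and therefore $\Ob(\HH\epsilon)=2\HH\bp\epsilon=0$.
Since $\HH\epsilon=t\eta+O(t^2)$, a nonzero homogeneous term of lowest
degree in $\Ob$ would vanish at $\eta$. As $\eta$ is arbitrary, there
is no such term.
\end{proof}

\section{Theorems \ref{A}, \ref{B}, \ref{C} and Corollary \ref{D}: proofs}

\subsection{The volume form}\label{cover}
Let $X$ be a Calabi--Yau $n$-fold, let $l$ be the order of $K_X$, and
let $s$ be a nowhere vanishing holomorphic section of
$K_X^{\otimes l}$. The canonical cover $Y\subset K_X$ consists of the
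$l$-th roots of the values of $s$. It is \'etale over $X$, and its deck
group is the group $\mu_l$ of $l$-th roots of unity. The tautological
holomorphic $n$-form $\Omega$ on $Y$ has no zeros and satisfies
$\zeta^*\Omega=\zeta\Omega$ for $\zeta\in\mu_l$. Put
\[
C^{p,q}=\{\alpha\in A^{p,q}(Y):\ \zeta^*\alpha=\zeta\alpha
\text{ for all }\zeta\in\mu_l\}.
\]
For $K$-trivial $X$ this is just $A^{p,q}(X)$. We regard tensors on $X$
as invariant tensors on $Y$. Then $\varphi\mapsto\varphi\ct\Omega$ and
$a\mapsto a\wedge\Omega$ are isomorphisms of $\bp$-complexes
\begin{equation}\label{iso}
A^{0,\bullet}(X,T_X)\simeq C^{n-1,\bullet},
\qquad
A^{0,\bullet}(X)\simeq C^{n,\bullet}.
\end{equation}
The projection $\frac1l\sum_\zeta\zeta^{-1}\zeta^*$ onto
$C^{\bullet,\bullet}$ commutes with $\p$ and $\bp$. Hence conditions
\ref{h1}--\ref{h3} hold within $C^{\bullet,\bullet}$ if they hold on
$Y$, and this is how we shall use them.

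We need two local identities. The second is the Tian--Todorov lemma
\cite{Tia87,Tod89}.

\begin{lemma}\label{local}
Let $\varphi\in A^{0,1}(X,T_X)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{la} For $\beta\in A^{1,1}(X)$, we have
$(\varphi\ct\beta)\wedge\Omega=-\beta\wedge(\varphi\ct\Omega)$.
\item\label{lb} If $\p(\varphi\ct\Omega)=0$, then
$[\varphi,\varphi]\ct\Omega=-\p\bigl(\varphi\ct(\varphi\ct\Omega)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{la}, apply the derivation $\varphi\ct$ to
$\beta\wedge\Omega=0$. For \ref{lb}, choose coordinates in which
$\Omega=dz^1\wedge\dots\wedge dz^n$. The hypothesis becomes
$\sum\p_j\varphi^j=0$. Using
$dz^m\wedge\iota_j\iota_k\Omega
=\delta_{mj}\iota_k\Omega-\delta_{mk}\iota_j\Omega$,
we find that the right-hand side equals
\[
\p\sum_{j,k}\varphi^j\wedge\varphi^k\wedge\iota_j\iota_k\Omega
=2\sum_{j,k}\p_j(\varphi^j\wedge\varphi^k)\wedge\iota_k\Omega
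=2\sum_{j,k}\varphi^j\wedge\p_j\varphi^k\wedge\iota_k\Omega,
\]
which is the left-hand side.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
\begin{proof}
Let $(A_1,\varphi_1)$ represent a class in $H^1(X,A(E))$. By \ref{h1}
and \eqref{iso}, there is a smooth $(1,0)$-vector field $v$ on $X$ such
that $(\varphi_1+\bp v)\ct\Omega$ is $\p$-closed. After adding the
coboundary $\bp(0,v)$, we may assume that $\p(\varphi_1\ct\Omega)=0$.
By Lemma~\ref{arcs}, it is enough to extend $(A_1,\varphi_1)$ to a
formal solution.

\begin{step}\label{s1}
Deform the manifold.
\end{step}

This step is the iteration of Tian and Todorov; see also
\cite[\S3]{Pop19}. We construct a solution
$\varphi=\sum_{k\ge1}\varphi_kt^k$ of
$\bp\varphi=\frac12[\varphi,\varphi]$ such that
\begin{equation}\label{exact}
\varphi_k\ct\Omega=\p u_k,\qquad u_k\in C^{n-2,1},\qquad k\ge2.
\end{equation}
Suppose that $\varphi_{<k}=\sum_{i<k}\varphi_it^i$ has been found and
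solves the equation modulo $t^k$. Let $\psi$ be the $t^k$-coefficient
of $\frac12[\varphi_{<k},\varphi_{<k}]$. The form $\psi\ct\Omega$ is
$\bp$-closed by \eqref{bianchi}, applied in $A^{0,\bullet}(X,T_X)$. It
is $\p$-exact by Lemma~\ref{local}\ref{lb}, since
$\p(\varphi_{<k}\ct\Omega)=0$. By \ref{h2}, it equals $\bp\p u_k$ for
some $u_k\in C^{n-2,1}$. Define $\varphi_k$ by \eqref{exact}. Then
$\bp\varphi_k=\psi$, which is the equation at order $k$.

\begin{step}\label{s2}
Extend the bundle along $\varphi$.
\end{step}

The series $\varphi$ is now fixed. Let $k\ge2$, and suppose that
$A_{<k}=\sum_{j<k}A_jt^j$ satisfies
$M(A_{<k},\varphi)\equiv0\bmod t^k$. For $k=2$ this holds because
$(A_1,\varphi_1)$ is a cocycle. By \eqref{MC}, the $t^k$-coefficient of
$M(A_{<k},\varphi)$ is $(-B,0)$, where
\[
B=\varphi_k\ct R
+\sum_{\substack{i+j=k\\ i,j\ge1}}
\Bigl(\varphi_i\ct D^{1,0}A_j-\tfrac12[A_i,A_j]\Bigr).
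\]
By \eqref{bianchi} and \eqref{diff}, $\bp B=0$. To continue the
induction we must solve $\bp A_k=B$.

Put $\rho=\tr R$ and $a_j=\tr A_j$. The form $\rho$ is closed, being
the curvature of $\det E$. The trace kills commutators and commutes
with the connection, so
$\tr B=\varphi_k\ct\rho+\sum_{i+j=k}\varphi_i\ct\p a_j$. Now use
Lemma~\ref{local}\ref{la}, and then \eqref{exact} together with
$\p(\varphi_i\ct\Omega)=0$:
\begin{equation}\label{key}
\begin{aligned}
\tr B\wedge\Omega
&=-\rho\wedge(\varphi_k\ct\Omega)
-\sum_{i+j=k}\p a_j\wedge(\varphi_i\ct\Omega)\\
&=-\p\Bigl(\rho\wedge u_k
+\sum_{i+j=k}a_j\wedge(\varphi_i\ct\Omega)\Bigr).
\end{aligned}
\end{equation}
Thus $\tr B\wedge\Omega\in C^{n,2}$ is $\p$-exact and $\bp$-closed. By
\ref{h3} and \eqref{iso}, $\tr B$ is $\bp$-exact on $X$. Since
$\End E=\End^0E\oplus\mathcal O_X$ and $H^2(X,\End^0E)=0$, the trace
map $H^2(X,\End E)\to H^2(X,\mathcal O_X)$ is injective. Hence
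$B=\bp A_k$ for some $A_k$, and the induction is complete.
\end{proof}

\begin{remark}
Step~\ref{s1} depends only on $\varphi_1$. The same formal deformation
$\varphi$ of $X$ therefore carries every bundle $E$ with
$H^2(X,\End^0E)=0$ that extends to first order in the direction
$\varphi_1$.
\end{remark}

\subsection{Proof of Theorem \ref{A}}
\begin{proof}
Let $X'\to X$ be a modification with $X'$ compact K\"ahler. Then
$X'\times_XY$ is a finite \'etale cover of $X'$, hence compact
K\"ahler, and it is a modification of $Y$. A compact complex manifold
with a K\"ahler modification satisfies the $\p\bp$-lemma
\cite[Theorem~5.22 and Corollary~5.23]{DGMS75}. This gives \ref{h2} and
\ref{h3}. It also gives \ref{h1}: if $\bp\alpha=0$, then
$\p\alpha=\bp\p w$ for some $w$, and $\alpha+\bp w$ is $\p$-closed.
So Theorem~\ref{C} applies.
\end{proof}

\subsection{Proofs of Theorem \ref{B} and Corollary \ref{D}}
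The next lemma explains why the volume form can be kept fixed under
$\mathbb S^{n,1}$.

\begin{lemma}\label{top}
On every compact complex $n$-fold $Y$,
\begin{equation}\label{n0}
A^{n,0}(Y)=H^0(Y,K_Y)\oplus\p A^{n-1,0}(Y).
\end{equation}
Consequently, \ref{h1} holds if the map
$\p\colon H^{n-1,1}_{\bp}(Y)\to H^{n,1}_{\bp}(Y)$ is zero.
\end{lemma}

\begin{proof}
For any Hermitian metric, the Hodge decomposition for $\p$ gives
$A^{n,0}(Y)=\ker\p^*\oplus\p A^{n-1,0}(Y)$. Here $\p^*=-{*}\bp{*}$, and
the Hodge star acts on $(n,0)$-forms as a nonzero constant. So
$\ker\p^*=\ker\bp$ in this bidegree, which proves \eqref{n0}.

Now let $\alpha$ be a $\bp$-closed $(n-1,1)$-form with
$\p\alpha=\bp\beta$. By \eqref{n0}, we may take $\beta=\p w$. Then
$\alpha+\bp w$ is $\p$-closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Here $Y=X$, and \ref{h2} and \ref{h3} are assumed. Condition
$\mathbb S^{n,1}$ makes the map in Lemma~\ref{top} zero, so \ref{h1}
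holds too. Apply Theorem~\ref{C}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{D}]
Since $Y$ is a compact complex surface, its Fr\"olicher spectral
sequence degenerates at $E_1$ \cite[Theorem~IV.2.8]{BHPV04}. Thus $\p$
induces the zero map on Dolbeault cohomology. This gives \ref{h1} by
Lemma~\ref{top}, and it gives \ref{h3} because every $(1,2)$-form is
$\bp$-closed. By the conjugate of \eqref{n0}, every $(0,2)$-form can be
written as $\gamma=\bar h+\bp w$ with $h$ holomorphic. Then
$\p\gamma=-\bp\p w$, which gives \ref{h2}. Theorem~\ref{C} now yields
the first assertion.

If $E$ is simple, that is, $H^0(X,\End^0E)=0$, and $K_X$ is trivial,
then $H^2(X,\End^0E)=0$ by Serre duality and the self-duality of
$\End^0E$. This proves the second assertion.
\end{proof}

\end{document}
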